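\documentclass[a4paper,12pt]{amsart}

\title[Capitulation of Tate--Shafarevich groups]{Kolyvagin derivatives and the capitulation of Tate--Shafarevich groups in real abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
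\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\begin{abstract}
By theorems of Gras and Kurihara, every ideal of a totally real number field becomes principal in the compositum with some real abelian field. In this paper, we extend this principalization theorem from class groups to Selmer groups. We treat every prime $p$ and every semisimple $p$-adic Galois representation whose irreducible constituents have negative Euler characteristic, and we assume nothing on the image of Galois or on Selmer ranks. As consequences, the Bloch--Kato Tate--Shafarevich groups of the positive Tate twists of any abelian variety capitulate in real abelian fields, and the universal norms in its fine Selmer group are exactly the elements of the divisible subgroup. The last statement is an analogue, for the maximal real abelian field, of the pseudo-nullity conjectures of Greenberg and Coates--Sujatha.
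\end{abstract}

\maketitle

\section{Introduction}

The capitulation problem asks which ideal classes of a number field $K$ become trivial in extensions of a given type. Gras \cite{Gra} proved for real abelian $K$, and Kurihara \cite{Ku} for all totally real $K$, that every class becomes trivial in $KF$ for some real abelian field $F$. Bosca \cite{Bo} proved a relative version conjectured by Gras, and Jaulent \cite{Ja} extended it to ray classes of square-free modulus. These theorems are counterparts of Greenberg's conjecture \cite{Gre}, in which $F$ has to lie in the cyclotomic $\Z_p$-extension.

Class groups are the simplest Selmer groups, and the problem makes sense for every Galois representation. Along $p$-adic Lie extensions it is related to pseudo-nullity; see Conjecture B of \cite{CS} for elliptic curves, and \cite{Li} for even $K$-groups. It is compared with the visibility of Tate--Shafarevich groups in \cite{SW}. The principalization theorems above, however, concern only representations with finite image. Their proofs use Dirichlet's unit theorem and the finiteness of the class number, whose analogues for general representations are open. Here we solve the problem for semisimple representations of negative Euler characteristic, without any such input.

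Let us formulate the result. Fix a prime $p$ and a finite set $S$ of places of $\Q$ containing $p$ and $\infty$. Let $T$ be a free $\Z_p$-module of finite rank with a continuous action of $G_\Q$ unramified outside $S$. We put $V:=T\otimes\Q_p$ and $W:=V/T$. For each $v\in S$, we fix a subgroup $\cL_v\subseteq H^1(\Q_v,W)$. Let $L_v\subseteq H^1(\Q_v,V)$ be the subspace whose image is the maximal divisible subgroup of $\cL_v$. The {\em Euler characteristic} of $V$ is
$$\delta(V):=\sum_{v\in S}\big(\dim L_v-\dim H^0(\Q_v,V)\big).$$
If the $L_v$ are stable under $\End_{G_\Q}(V)$, then each direct summand of $V$ inherits local subspaces, and hence an Euler characteristic. We consider the following condition.
\begin{itemize}
\item[(H)] The representation $V$ is semisimple, each $L_v$ is stable under $\End_{G_\Q}(V)$, and $\delta(V')<0$ for every irreducible summand $V'$ of $V$.
\end{itemize}

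Let $\cF_S$ be the set of finite abelian $p$-extensions of $\Q$ in which all places of $S$ split completely. These fields are real. For $F\in\cF_S$, we put
$$\Sel(F,W):=\{y\in H^1(G_{F,S},W)\ |\ y_w\in\cL_v\ \text{for all}\ v\in S\ \text{and}\ w|v\}.$$
Let $X(F)$ be its Pontryagin dual, and $C(F)$ the torsion submodule of $X(F)$. The group $C(F)$ is finite. For $F\subseteq F'$, the dual of corestriction is a map $X(F)\to X(F')$, and we say that the elements of its kernel {\em capitulate in} $F'$. If $W$ is induced from the trivial $G_K$-module $\Q_p/\Z_p$ and we impose the unramified conditions over $K$, then $C(F)$ is the $p$-class group of $KF$, and the transition maps are given by extension of ideals.

Our main result is the following.

\begin{thm}\label{main}
Assume {\rm (H)}.
\begin{enumerate}
\item There exists $F\in\cF_S$ in which all of $C(\Q)$ capitulates. Equivalently,
$$\Cor_{F/\Q}\Sel(F,W)=\Sel(\Q,W)_{\dv}.$$
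\item The group $\varinjlim_{F\in\cF_S}X(F)$ is a $\Q_p$-vector space.
\end{enumerate}
\end{thm}

The theorem of Kurihara is the case of the permutation representation of a totally real field. To state other cases, let $\Sha(F,T):=H^1_f(F,W)/H^1_f(F,W)_{\dv}$ be the Tate--Shafarevich group defined by the local conditions of Bloch and Kato (cf.\ \cite{BK}, \cite{Fl}).

\begin{cor}\label{BK}
Let $V$ be semisimple and de Rham at $p$. Suppose that
$$\dim D_{\mathrm{dR}}(V')/\mathrm{Fil}^0>\dim H^0(\mathbb{R},V')$$
for every irreducible summand $V'$. Then the restriction map $\Sha(\Q,T)\to\Sha(F,T)$ is zero for some $F\in\cF_S$.
\end{cor}

\begin{cor}\label{AV}
Let $A$ be an abelian variety over a number field $K$.
\begin{enumerate}
\item For each $j\ge1$, there exists a real abelian $p$-extension $F$ of $\Q$ such that $\Sha(K,T_pA(j))\to\Sha(KF,T_pA(j))$ is zero.
\item Let $R(A/K)$ be the fine $p^\infty$-Selmer group. There exists a real abelian $p$-extension $F$ of $\Q$ such that $\Cor_{KF/K}R(A/KF)=R(A/K)_{\dv}$.
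\end{enumerate}
\end{cor}

The proof shows that $\varinjlim C(F)$ is divisible and, after a twist, that it has finite exponent. Making a class divisible first, and then counting asymptotically in a cyclic extension of large degree, is the plan used for class groups in \cite{Bo}. We count Kolyvagin derivatives \cite{Ko} in place of ambiguous ideals. \c{C}iperiani and Wiles \cite{CW} used derivatives of Heegner points in a similar way to trivialize Selmer classes. We need no Euler system: the inequality $\delta<0$ provides enough classes of trace zero. The new points are the choice of local conditions close to the unramified ones, which forces the position of the derivatives (\S\ref{derivatives}), the uniformity of the constants in $F$ (\S\ref{special}), and a twist which removes the degeneracy caused by self-duality (\S\ref{twist}).

\begin{rem}
The strict inequality in (H) cannot be weakened. Let $p=3$, and let $V$ be the quadratic character of $K=\Q(\sqrt{-23})$, with the unramified conditions over $K$. Then $\delta(V)=0$ and $C(\Q)\simeq\Z/3$. This group injects into every $C(F)$, because the CM-field $KF$ does not contain $\mu_3$. The usual Tate--Shafarevich group of an abelian variety also belongs to the case $\delta=0$, and we do not prove that it capitulates. Since our fields are unramified at $p$, we prove no case of the conjectures of \cite{Gre} and \cite{CS} themselves.
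\end{rem}

\subsection*{Notation}
For a number field $F$, we write $G_F$ for its absolute Galois group, and $G_{F,S}$ for the Galois group of its maximal extension unramified outside $S$. The maximal divisible subgroup of an abelian group $M$ is $M_{\dv}$. Dimensions are over $\Q_p$ unless another field is named. The symbol $S^{1/p^n}$ stands for all $p^n$-th roots of the prime numbers in $S$.

We put $T^*:=\Hom(T,\Z_p(1))$, $V^*:=T^*\otimes\Q_p$ and $W^*:=V^*/T^*$. We fix a generator of $\Z_p(1)$, and use it to regard the natural pairings $\langle\ ,\ \rangle$ on $V^*\times V$ and $T^*\times W$ as having values in $\Q_p$ and $\Q_p/\Z_p$. If a subgroup acts trivially on the coefficients of a class $y\in H^1$, then $y$ restricts to a homomorphism on it, whose values we write as $y(\sigma)$.

\section{Preliminaries}

This section collects the facts on duality and induction that we need.

\subsection{}
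We define $\Sel(F,V)$ and $\Sel(F,V^*)$ by the subspaces $L_v$ and their annihilators $L_v^\perp$ under local duality. We define $\Sel(F,T^*)$ by the inverse images of the $L_v^\perp$, and $\Sel(F,T^*/p^n)$ by the reductions of these inverse images. We define $\Sel(F,W^*)$ by the images of the $L_v^\perp$. Outside $S$, the local condition is always to be unramified. The image of $\Sel(F,V)$ in $\Sel(F,W)$ is $\Sel(F,W)_{\dv}$, so $X(F)\otimes\Q_p$ is the linear dual of $\Sel(F,V)$.

\begin{prop}[the Greenberg--Wiles formula, cf.\ \cite{NSW} Theorem 8.7.9]\label{euler}
If $H^0(\Q,V)=H^0(\Q,V^*)=0$, then
$$\dim\Sel(\Q,V^*)-\dim\Sel(\Q,V)=-\delta(V).$$
\end{prop}

\begin{prop}[\cite{Fl}; see also \cite{MS} for change of fields]\label{flach}
Assume that all $\cL_v$ are divisible. For $F\in\cF_S$, there is a pairing
$$(\ ,\ )_F\colon\Sel(F,W^*)\times\Sel(F,W)\longrightarrow\Q_p/\Z_p$$
with the following properties.
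\begin{enumerate}
\item Its kernels are the maximal divisible subgroups.
\item We have $(\res\xi,y)_{F'}=(\xi,\Cor y)_F$ for $F\subseteq F'$.
\item Suppose that $\eta\in H^1(F,T^*/p^{m+e})$ reduces to an element of $\Sel(F,T^*/p^m)$, and let $\xi\in\Sel(F,W^*)$ be the image of this element. For each place $w$, write $\eta_w$ as the sum of a class satisfying the local condition and the image, under multiplication by $p^m$, of some $a_w\in H^1(F_w,T^*/p^e)$. Then, up to a universal sign,
$$(\xi,y)_F=\sum_w\mathrm{inv}_w(a_w\cup\tilde y_w)$$
for any $y\in\Sel(F,W)[p^e]$ with a lift $\tilde y\in H^1(G_{F,S},W[p^e])$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lift}
For fixed $F$, the cokernel of $\Sel(F,T^*)\to\Sel(F,T^*/p^n)$ has order bounded independently of $n$.
\end{lem}

\begin{proof}
The submodule $\Sel(F,T^*)$ of $H^1(G_{F,S},T^*)$ is saturated, so $\Sel(F,W^*)_{\dv}=\Sel(F,T^*)\otimes\Q_p/\Z_p$. The kernel of $H^1(G_{F,S},T^*/p^n)\to H^1(G_{F,S},W^*)$ consists of reductions of torsion classes, and these lie in $\Sel(F,T^*)$. Hence the cokernel embeds in the finite group $\Sel(F,W^*)/\Sel(F,W^*)_{\dv}$.
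\end{proof}

\subsection{}
Let $F\in\cF_S$ and $\Delta:=\Gal(F/\Q)$. The inertia groups at primes outside $S$ generate $\Delta$. Thus $F$ is linearly disjoint from every extension of $\Q$ unramified outside $S$.

We put $W_F:=W\otimes\Z_p[\Delta]$, and define $V_F$, $T_F^*$ and $V_F^*$ similarly. Let $S_F$ consist of $S$ and the primes ramified in $F$. By Shapiro's lemma, we identify $H^1(F,W)$ with $H^1(\Q,W_F)$, and the local conditions over $F$ give local conditions for $W_F$ at $S_F$. Then
$$\Sel(F',W_F)=\Sel(FF',W)\qquad\text{for}\ F'\in\cF_{S_F}.$$

\begin{lem}\label{induction}
If $V$ satisfies {\rm (H)}, then so does $V_F$, and $\End_{G_\Q}(V_F)=\End_{G_\Q}(V)\otimes\Q_p[\Delta]$. If moreover $V$ is irreducible, then
$$\delta(V')=\delta(V)\,\frac{\dim V'}{\dim V}$$
for every direct summand $V'$ of $V_F$.
\end{lem}

\begin{proof}
The description of the endomorphisms follows from linear disjointness. At $v\in S_F\setminus S$, the local subspace is the unramified one, which is stable under endomorphisms and contributes $0$ to $\delta$. At $v\in S$, the two spaces in the definition of $\delta$ are $L_v\otimes\Q_p[\Delta]$ and $H^0(\Q_v,V)\otimes\Q_p[\Delta]$. If $V$ is irreducible with endomorphism algebra $D$, then these spaces and $V_F$ are free over $D\otimes\Q_p[\Delta]$. We obtain the formula by applying an idempotent with image $V'$.
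\end{proof}

\section{Divisibility}

Condition (H) plays no role in this section. We put $C_\infty:=\varinjlim_{F\in\cF_S}C(F)$.

\begin{prop}\label{divisible}
The group $\varinjlim_{F\in\cF_S}X(F)$ is divisible. Hence so is its torsion subgroup $C_\infty$.
\end{prop}

\begin{proof}
Put $K:=\Q(W[p],\mu_{2p},S^{1/p})$. If a prime $\ell\notin S$ splits completely in $K$, then the subfield $F_{(\ell)}$ of degree $p$ of $\Q(\mu_\ell)$ belongs to $\cF_S$.

Let $x\in X(F_0)$. It induces a homomorphism to $\Z/p$ on the inverse image of $\Sel(F_0,W)$ in $H^1(G_{F_0,S},W[p])$. Extend it to a linear form $\tilde x$ on this finite $\mathbb{F}_p$-space. Take $F_1\in\cF_S$ of degree $p$ over $F_0$. Since $\Gal(KF_1/F_1)=\Gal(KF_0/F_0)$, every class in $H^1(G_{F_1,S},W[p])$ that vanishes over $KF_1$ is restricted from $F_0$, so $\tilde x\circ\Cor_{F_1/F_0}$ kills it. Therefore we can write
$$\tilde x(\Cor_{F_1/F_0}y)=\sum_{i=1}^t\lambda_i(y(\sigma_i))$$
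with $\sigma_i\in G_{KF_1}$ and $\lambda_i\in\Hom(W[p],\Z/p)$. By the Chebotarev density theorem, we may take the $\sigma_i$ to be Frobenius elements at distinct primes $\ell_i\notin S$ which split completely in $KF_1$.

Let $F$ be the compositum of $F_1$ and the $F_{(\ell_i)}$. The corestriction of an unramified class through a local extension is divisible by the ramification index. So, for $y\in H^1(G_{F,S},W[p])$, the class $\Cor_{F/F_1}y$ is trivial at all primes above the $\ell_i$. It follows that $x\circ\Cor_{F/F_0}$ vanishes on $\Sel(F,W)[p]$, that is, it lies in $pX(F)$.
\end{proof}

\begin{cor}\label{isogeny}
Let $V=\bigoplus V_i$ be a decomposition compatible with the $L_v$. Suppose that each $V_i$ has a lattice and local conditions, inducing the given subspaces, for which $C_\infty$ has finite exponent. Then $C_\infty=0$ for $T$ and $(\cL_v)$.
\end{cor}

\begin{proof}
Let $W'$ be the direct sum of the corresponding discrete modules. Multiplication by a suitable power of $p$ on $V$ gives maps $W\to W'$ and $W'\to W$ respecting the local conditions. As $S$ splits completely, it does so over every $F\in\cF_S$. Hence $C_\infty$ has finite exponent, and it is divisible by Proposition \ref{divisible}.
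\end{proof}

\section{Special representations}\label{special}

In this section, we choose the Galois elements that will later be realized as Frobenius elements. We work with the following representations, to which the general case is reduced in \S\ref{twist}.

\begin{dfn}
Let $V$ be irreducible and satisfy (H). Let $D:=\End_{G_\Q}(V)$, and let $Z$ be its center. We call $V$ {\em special} if some $z\in G_{\Q(\mu_{p^\infty})}$ acts on $V$ as a root of unity $\zeta\in Z$ of order $p^k\ge3$, and $Z$ has no root of unity of order $p^{k+1}$.
\end{dfn}

Until the end of \S\ref{special case}, we assume that $V$ is special, that $T$ is stable under the maximal order $\cO$ of $D$, and that the $\cL_v$ are divisible.

\subsection{}
Put $\Omega:=\Q(W,\mu_{p^\infty},S^{1/p^\infty})$. It is unramified outside $S$, so $\Gal(F\Omega/F)=\Gal(\Omega/\Q)$ for all $F\in\cF_S$. We put $N_F:=G_{F\Omega}$.

Let $z_1$ be the product of $z$ and its conjugate by a complex conjugation. It acts trivially on $\Q(\mu_{p^\infty},S^{1/p^\infty})$, and as $\zeta^2\ne1$ on $V$. Hence it is central in $\Gal(\Omega/\Q)$. Since $\zeta^2-1$ divides $p$, Sah's lemma gives the following.

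\begin{lem}\label{sah}
For $F\in\cF_S$, the groups $H^0(F,W)$ and $H^0(F,W^*)$ and the kernel of $H^1(F,W)\to\Hom(N_F,W)$ are killed by $p$. Restriction to $N_F$ is injective on $H^1(F,V)$ and $H^1(F,V^*)$.
\end{lem}

Realizing an arbitrary homomorphism by a Frobenius element is a standard step in the theory of Euler systems; see \cite{Ru}, or \cite{Oh} Proposition 5.1 for a version over group rings. We need it with an error independent of the field.

\begin{lem}\label{kummer}
There exists $c\ge0$, independent of $F\in\cF_S$, with the following property. For every $\cO$-homomorphism $g\colon\Sel(F,W)\to W$, there exists $\sigma\in N_F$ such that $y(\sigma)=p^cg(y)$ for all $y\in\Sel(F,W)$.
\end{lem}

\begin{proof}
Write $\cS:=\Sel(F,W)$. Let $I$ be the image of $N_F$ in $\Hom_\cO(\cS,W)$, and $\cS_0$ the common kernel of its elements. Then $I$ is a $\Z_p[G_F]$-submodule, and $p\cS_0=0$ by Lemma \ref{sah}. As $W$ is a sum of copies of $D/\cO$, Morita equivalence and duality show that $I$ generates $\Hom_\cO(\cS/\cS_0,W)$ over $\End_\cO(T)$. This module contains $p\Hom_\cO(\cS,W)$. By the density theorem, the image of $\Z_p[G_F]$ in $\End_\cO(T)$ has finite index, and this image does not depend on $F$.
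\end{proof}

We put $D^*:=\End_{G_\Q}(V^*)$.

\begin{lem}\label{lines}
There exist $\alpha_1,\dots,\alpha_d\in\Z_p[\Gal(\Omega/\Q)]$ such that $\sum\alpha_j$ acts on $V$ as a power of $p$, each $\alpha_jV^*$ has dimension one over $D^*$, and the pairing between $\alpha_jV^*$ and $\alpha_jV$ is perfect.
\end{lem}

\begin{proof}
We may work with coefficients in $\Q_p$ and clear denominators. If $V\not\simeq V^*$, the group algebra surjects onto $\End_D(V)\times\End_{D^*}(V^*)$. We take the projectors attached to a $D$-basis of $V$, together with their transposes.

Suppose $V\simeq V^*$, and let $B$ be the resulting bilinear form on $V$. The adjoint of an element of $D$ lies in $D$, so the restriction of $B$ to a $D$-line is zero or perfect. If both $B(v,v)$ and $B(\zeta v,v)$ vanished identically, we would have
$$B(\zeta v,v')=-B(\zeta v',v)=B(v,\zeta v')=B(\zeta^{-1}v,v'),$$
contrary to $\zeta^2\ne1$. So the vectors that span a non-degenerate $D$-line contain a dense open set. We choose a $D$-basis among them and take its projectors.
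\end{proof}

\subsection{}
Now we fix $F\in\cF_S$, and put
$$\Delta:=\Gal(F/\Q),\qquad E:=\Sel(F,V^*),\qquad Y:=\Sel(F,V).$$
By Shapiro's lemma and Lemma \ref{sah}, we regard the elements of $E$ and $Y$ as $G_\Q$-equivariant homomorphisms from $N_F$ to $V_F^*$ and $V_F$. The space $E$ and the linear dual $Y^\vee$ are modules over the semisimple algebra $\mathbb{D}:=D^*\otimes\Q_p[\Delta]$. For $\sigma\in N_F$, we define
$$\Phi_\sigma\colon E\longrightarrow Y^\vee,\qquad\Phi_\sigma(\varepsilon)(y):=\langle\varepsilon(\sigma),y(\sigma)\rangle.$$

\begin{prop}\label{generic}
There exists $\varepsilon\in E$ with the following properties.
\begin{enumerate}
\item The values $\varepsilon(\sigma)$, where $\sigma$ runs through the elements of $N_F$ killed by all of $\Sel(F,W)$, form an open subgroup of $V_F^*$.
\item Some $\Q_p$-linear combination of the maps $\Phi_\sigma$ with $\varepsilon(\sigma)=0$ is surjective.
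\end{enumerate}
\end{prop}

\begin{proof}
The integer $-\delta(V)$ is a positive multiple of $\dim D$. We apply Proposition \ref{euler} and Lemma \ref{induction} to each irreducible summand of $V_F$, and obtain
\begin{equation}\label{modules}
E\simeq Y^\vee\oplus\mathbb{D}^{\,a}\quad\text{as $\mathbb{D}$-modules, with}\ a=-\delta(V)/\dim D\ge1.
\end{equation}

Next we compare the constituents of $V_F$ and $V_F^*$. If $V\not\simeq V^*$, restriction to $G_F$ shows that they have none in common. If $V\simeq V^*$, we claim that $\rho^*\simeq\rho$ for every irreducible $\rho\subseteq V_F$. The constituents $\rho_\iota$ of $V\otimes\overline{\Q}_p$ are indexed by the embeddings $\iota$ of $Z$, and $\rho_\iota^*\simeq\rho_{\tau\iota}$ for some $\tau\in\Gal(\overline{\Q}_p/\Q_p)$. The action of $z$ shows that $\tau$ inverts $\iota(\zeta)$. Since $\iota(Z)\cap\Q_p(\mu_{p^\infty})=\Q_p(\iota(\zeta))$, we may choose $\tau$ to invert all of $\mu_{p^\infty}$. Then $(\rho_\iota\otimes\chi)^*$ is the $\tau$-conjugate of $\rho_\iota\otimes\chi$ for every character $\chi$ of the $p$-group $\Delta$. This proves the claim.

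Let $\cN$ be the $\Q_p$-span of the image of $N_F$ in $\Hom(E,V_F^*)\oplus\Hom(Y,V_F)$. It is a semisimple representation of $G_\Q$, in which the image of $N_F$ is a lattice. Write $V_F=\bigoplus\rho^{m(\rho)}$. Accordingly, $Y=\bigoplus Y(\rho)^{m(\rho)}$ and $E=\bigoplus E(\rho)^{m(\rho)}$, where
$$Y(\rho)\subseteq\Hom_{G_\Q}(\cN,\rho),\qquad E(\rho)\subseteq\Hom_{G_\Q}(\cN,\rho^*).$$
Measuring dimensions over the endomorphism algebras, we deduce from (\ref{modules}) that
\begin{equation}\label{room}
\dim E(\rho)\ge\dim Y(\rho)+m(\rho).
\end{equation}
We choose the $m(\rho)$ components of $\varepsilon$ in $E(\rho)$ to be linearly independent over $\End_{G_\Q}(\rho^*)$. When $\rho^*\simeq\rho$, we choose them to be independent modulo $Y(\rho)$. Let $\cN_Y$ be the common kernel of $Y$ in $\cN$. By semisimplicity, $\varepsilon\colon\cN_Y\to V_F^*$ is surjective. The common kernel of $\Sel(F,W)$ in $N_F$ has finite index in that of $Y$, so (1) follows.

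Let $\cN_\varepsilon$ be the kernel of $\varepsilon$ in $\cN$, and $\mathcal{B}$ the span of the maps in (2). Surjectivity is a Zariski open condition on $\mathcal{B}$, so we may extend scalars to $\overline{\Q}_p$. We keep the same notation for the absolutely irreducible constituents $\rho$, for which (\ref{room}) still holds. The elements of $\mathcal{B}$ are block diagonal, so it suffices to find, for each $\rho$ separately, one that maps $E(\rho)$ onto $Y(\rho)^\vee$.

We have $\rho\not\simeq\rho^*$, since $z$ acts on them by different scalars. Take $\sigma$ and $\sigma'$ in the $\rho^*$-part and the $\rho$-part of $\cN_\varepsilon$ respectively. By polarization, $\mathcal{B}$ contains an element whose restriction to $E(\rho)\times Y(\rho)$ is
$$(\varepsilon',y)\longmapsto\langle\varepsilon'(\sigma),y(\sigma')\rangle.$$
These forms span all bilinear forms which depend only on the restrictions of $\varepsilon'$ and $y$ to $\cN_\varepsilon$. Restriction to $\cN_\varepsilon$ is injective on $Y(\rho)$, because $\cN=\cN_\varepsilon+\cN_Y$. On $E(\rho)$, its kernel is spanned by the $m(\rho)$ components of $\varepsilon$. Now (\ref{room}) gives (2).
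\end{proof}

\section{Kolyvagin derivatives in a cyclic extension}\label{derivatives}

We keep the notation of \S\ref{special}. The next proposition produces the classes that capitulate.

\begin{prop}\label{key}
Let $\sigma_1,\dots,\sigma_t\in N_F$ and $u_1,\dots,u_t\in\Q_p^\times$. Suppose that $\Phi:=\sum u_i\Phi_{\sigma_i}$ is surjective. Let $\varepsilon_0\in\ker\Phi$, and suppose that $b_i:=u_i\varepsilon_0(\sigma_i)$ lies in $T_F^*$ for all $i$. Then the element
$$x\colon y\longmapsto\sum_{i=1}^t\langle b_i,y(\sigma_i)\rangle$$
of $C(F)$ capitulates in $FF'$ for some cyclic $F'\in\cF_S$.
\end{prop}

\begin{proof}
We divide the proof into five steps.

{\em The first step. We fix the constants.}

We may multiply all $u_i$ by a power of $p$ and divide $\varepsilon_0$ by it, so we assume $u_i\in\Z_p$. Put $M:=(T_F^*)^t$. For $f\in M\otimes\Q_p$, let $\nu(f)$ be the supremum of the integers $j$ with $f\in p^jM$. We use the diagonal operator $u:=(u_i)$ on $M$, and the maps
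\begin{align*}
\ev&\colon E\longrightarrow M\otimes\Q_p,&\ev(\varepsilon)&:=(\varepsilon(\sigma_i))_i,\\
\beta&\colon M\longrightarrow X(F),&\beta(f)(y)&:=\textstyle\sum_i\langle f_i,y(\sigma_i)\rangle.
\end{align*}
Over $\Q_p$, we have $\Phi=\beta\circ u\circ\ev$. Put $f_0:=\ev(\varepsilon_0)$ and $b:=uf_0$. Then $x=\beta(b)$, and it is a torsion element since $\Phi(\varepsilon_0)=0$. We may assume $f_0\ne0$.

Put $r:=-\delta(V)[F:\Q]$ and $U:=\ev(\ker\Phi)$. By Proposition \ref{euler} and the surjectivity of $\Phi$, we have
\begin{equation}\label{dimU}
\dim U=r-\dim\ker(\ev).
\end{equation}
Choose a decomposition $M=(U\cap M)\oplus M'$, and write $f=f_U+f'$ accordingly. Let $p^{c_1}$ kill the cokernels in Lemma \ref{lift}. The space $U$ is the intersection of $\ev(E)$ with the kernel of $\beta\circ u$ on $M\otimes\Q_p$. Hence there exists $c_2\ge0$ such that, for all $f\in M$ and $m\ge0$, the conditions
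\begin{equation}\label{near}
p^{c_1}f\in\ev(\Sel(F,T^*))+p^mM,\qquad\beta(uf)\in p^mX(F)+C(F)
\end{equation}
imply $\nu(f')\ge m-c_2$.

We fix $e$ with $\Sel(F,W)=\Sel(F,W)_{\dv}+\Sel(F,W)[p^e]$, and then an integer $s$ with
$$s>c_2,\qquad s\ge e+c_2-\nu(f_0).$$
Let $n$ be a large integer. Below, ``bounded'' and $O(1)$ mean bounded independently of $n$.

{\em The second step. We construct $F'$ by the Chebotarev density theorem.}

Let $\Omega_n$ be a finite Galois extension of $\Q$ which contains $F(W[p^n],\mu_{2p^n},S^{1/p^n})$, and over which all classes in $H^1(G_{F,S},W[p^n])$ and $H^1(G_{F,S},T^*/p^n)$ vanish. Choose distinct primes $\ell_1,\dots,\ell_t\notin S$, unramified in $\Omega_n$, with Frobenius elements $\varphi_i\in G_\Q$ equal to $\sigma_i$ on $\Omega_n$. In the same decomposition group as $\varphi_i$, let $\tau_i$ be an inertia element which multiplies $\ell_i^{1/p^n}$ by our fixed primitive $p^n$-th root of unity. Let $\psi_i\colon G_\Q\to\Z/p^n$ be the character of conductor $\ell_i$ with $\psi_i(\tau_i)=1$.

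By ramification, the Kummer extension of $\Omega_n$ generated by the $\ell_i^{1/p^n}$ has degree $p^{nt}$. So we can choose a further prime $q$ whose Frobenius on $\Omega_n$ is a lift of $z_1|_\Omega$ to $G_F$, and for which the $p^n$-th power residue symbols of the $\ell_i$ are prescribed arbitrarily. Thus we can find $q$ and a character $\psi_q\colon G_\Q\to\Z/p^n$ of conductor $q$ such that $\psi:=\psi_q+p^s\sum u_i\psi_i$ satisfies
$$\psi(\varphi_i)=1,\qquad\psi(\tau_i)=p^su_i\qquad(1\le i\le t).$$
Let $F'$ be the cyclic field of degree $p^n$ cut out by $\psi$. The primes $\ell_i$ and $q$ split completely in $\Q(\mu_{2p^n},S^{1/p^n})$, so $F'\in\cF_S$. Its conductor is prime to that of $F$. Let $\gamma$ be a generator of $G:=\Gal(FF'/F)\simeq\Z/p^n$.

{\em The third step. We construct many derivative classes.}

Put $H:=\Sel(FF',T^*)$, and let $\bar H$ be its quotient by the torsion submodule. The torsion submodule has bounded order by Lemma \ref{sah}. Let $P$ and $\bar P$ be the kernels of the norm element $\mathbf{N}\in\Z[G]$ on $H$ and $\bar H$. The image of $P$ has bounded index in $\bar P$. By Proposition \ref{euler} and Lemma \ref{induction}, each of the $n$ non-trivial irreducible $\Q_p$-representations of $G$ occurs at least $r$ times in $\bar P\otimes\Q_p$. On each of them, $\gamma-1$ has determinant $\pm p$. Hence
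$$[\bar P:(\gamma-1)\bar P]\ge p^{nr}.$$

Let $\mathbf{D}:=\sum_{j=0}^{p^n-1}j\gamma^j$ be Kolyvagin's operator, so that $(\gamma-1)\mathbf{D}=p^n-\mathbf{N}$. We define
$$\kappa\colon P\longrightarrow H^1(FF',T^*/p^n)^G,\qquad\kappa(\omega):=\mathbf{D}\omega\bmod p^n.$$
If $\kappa(\omega)=0$, then $\mathbf{D}\omega\in p^nH$, since $H$ is saturated in $H^1(G_{FF',S},T^*)$. Applying $\gamma-1$, we see that the image of $\omega$ lies in $(\gamma-1)\bar P$. So $\#\kappa(P)\ge p^{nr-O(1)}$.

By Lemma \ref{sah}, the restriction map $H^1(F,T^*/p^n)\to H^1(FF',T^*/p^n)^G$ has kernel and cokernel of bounded order. Let $B_0$ be the inverse image of $\kappa(P)$, so $\#B_0\ge p^{nr-O(1)}$. Its elements satisfy the local conditions at all places except those above the $\ell_i$ and $q$. We regard them as classes in $H^1(\Q,T_F^*/p^n)$. The group $H^1(\Q_q,T_F^*/p^n)$ has bounded order, because the Frobenius at $q$ acts as $z_1$.

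The decomposition group at $\ell_i$ acts trivially on $T_F^*/p^n$. So, for $\eta\in B_0$, we can define elements of $M/p^n$ by
$$\eta(\varphi):=(\eta(\varphi_i))_i,\qquad\eta(\tau):=(\eta(\tau_i))_i.$$
A prime of $FF'$ above $\ell_i$ has decomposition group $G$, and inertia group of index $p^{s_i}$, where $s_i:=s+\ord_pu_i$. The inertia group acts trivially on unramified local cohomology, and the image of $\mathbf{D}$ in the group ring of the quotient is divisible by $p^{n-s_i-1}$. Hence $p^{s_i+1}\kappa(\omega)$ is locally trivial above $\ell_i$. This means that $p^{s_i+1}\eta$ vanishes on the kernel of $\psi$ in the decomposition group. Therefore $\eta(\tau)-p^su\eta(\varphi)$ lies in a subgroup of $M/p^n$ of bounded order. (This is a form of the transverse condition of \cite{MR}.)

Let $B$ be the group of those $\eta\in B_0$ which are trivial at $q$ and satisfy
\begin{equation}\label{transverse}
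\eta(\tau)=p^su\,\eta(\varphi).
\end{equation}
We have shown that $\#B\ge p^{nr-O(1)}$.

{\em The fourth step. We locate the values $\eta(\varphi)$.}

Let $\eta\in B$, and let $f\in M$ be any lift of $\eta(\varphi)$. We claim that
\begin{equation}\label{estimate}
\nu(f')\ge\nu(f)+s-c_2\qquad\text{if}\ \nu(f)\le n-2s.
\end{equation}
Put $m:=\nu(f)+s$. By (\ref{transverse}), the class $\eta\bmod p^m$ is unramified at the $\ell_i$, so it lies in $\Sel(F,T^*/p^m)$. This gives the first condition of (\ref{near}). The global reciprocity law for $\eta$ and the elements of $\Sel(F,W)[p^n]$ gives $\beta(\eta(\tau))=0$ in $X(F)/p^n$. By (\ref{transverse}), we obtain $\beta(uf)\in p^{n-s}X(F)+C(F)$. Since $m\le n-s$, this gives the second condition, and (\ref{estimate}) follows.

Consider the homomorphism
$$B\longrightarrow(U\cap M)/p^n,\qquad\eta\longmapsto\eta(\varphi)_U.$$
If $\eta$ is in its kernel, we can take $f=f'$. As $s>c_2$, (\ref{estimate}) forces $\nu(f)>n-2s$, so there are boundedly many possibilities for $\eta(\varphi)$. If $\eta(\varphi)=0$, then $\eta\in\Sel(F,T^*/p^n)$ by (\ref{transverse}). By Lemma \ref{lift}, there are at most $p^{n\dim\ker(\ev)+O(1)}$ such classes. Comparing with (\ref{dimU}) and the lower bound for $\#B$, we conclude that the homomorphism has cokernel of bounded order.

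{\em The fifth step. We identify a class which capitulates.}

By the fourth step, there is an integer $h\ge0$, independent of $n$, such that $p^hf_0\in M$ and some $\eta\in B$ has a lift $f$ of $\eta(\varphi)$ with $f_U=p^hf_0$. We take $n$ so large that $n\ge h+\nu(f_0)+2s$ and $n\ge h+s+e$. Then (\ref{estimate}) applies. It gives $\nu(f)=h+\nu(f_0)$ and $\nu(f')\ge h+e$. Put $m:=h+s$. By (\ref{transverse}), we have
$$\eta(\tau)\equiv p^mb\pmod{p^{m+e}}.$$

In particular, $\eta\bmod p^m$ lies in $\Sel(F,T^*/p^m)$. Let $\xi$ be its image in $\Sel(F,W^*)$. We apply Proposition \ref{flach} (3) to $\eta\bmod p^{m+e}$. We can take the local classes to be zero except above the $\ell_i$, where they are given by $\tau_i\mapsto b_i$ and $\varphi_i\mapsto0$. The formula for the tame local pairing gives
$$(\xi,y)_F=\pm\sum_i\langle b_i,y(\sigma_i)\rangle=\pm x(y)$$
for $y\in\Sel(F,W)[p^e]$, with a sign independent of $y$. Both sides vanish on $\Sel(F,W)_{\dv}$, so the equality holds for all $y$.

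By construction, the restriction of $\xi$ to $FF'$ is $\mathbf{D}\omega\otimes p^{-m}$ for some $\omega\in P$, which lies in $\Sel(FF',W^*)_{\dv}$. By Proposition \ref{flach} (1) and (2), we obtain $x\circ\Cor_{FF'/F}=0$.
\end{proof}

\section{Proof of the main theorem}

We first treat special representations, and then pass to the general case by twisting.

\subsection{}\label{special case}
The assumptions of \S\ref{special} are still in force.

\begin{prop}\label{exponent}
If $V$ is special, then $C_\infty$ has finite exponent.
\end{prop}

\begin{proof}
Let $c$ and $\alpha_1,\dots,\alpha_d$ be as in Lemmas \ref{kummer} and \ref{lines}. The homomorphisms
$$W\longrightarrow\Q_p/\Z_p,\quad w\longmapsto\langle b,p^c\alpha_jw\rangle\qquad(1\le j\le d,\ b\in T^*\cap\alpha_jV^*)$$
have finite common kernel by Lemma \ref{lines}. Let $p^{c'}$ kill it. We show that every element of $p^{c'}C(F)$ capitulates, for every $F\in\cF_S$.

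Fix $F$, and take $\varepsilon$ as in Proposition \ref{generic}. We lift the $\alpha_j$ to $\Z_p[G_F]$. Let $j$ and $b$ be as above, and let $g\colon\Sel(F,W)\to W$ be an $\cO$-homomorphism that vanishes on $\Sel(F,W)_{\dv}$. Take $\sigma\in N_F$ for $g$ as in Lemma \ref{kummer}.

The $\mathbb{D}$-module $\alpha_jV_F^*$ is free of rank one, and its generators form a dense open set. By Proposition \ref{generic} (1), we may change $\sigma$, without changing any $y(\sigma)$, so that $\alpha_j\varepsilon(\sigma)$ is a generator. The ring $\Z_p[G_F]$ acts by conjugation on the maximal abelian pro-$p$ quotient of $N_F$. Let $\sigma_1\in N_F$ represent $\alpha_j\cdot\sigma$. Then $\varepsilon(\sigma_1)$ generates $\alpha_jV_F^*$, and $y(\sigma_1)=p^c\alpha_jg(y)$ in $W$ for all $y\in\Sel(F,W)$. In particular, $Y$ kills $\sigma_1$, so $\Phi_{\sigma_1}=0$.

Choose $\varepsilon_0\in\mathbb{D}\varepsilon$ with $\varepsilon_0(\sigma_1)=b\otimes1$, and put $u_1:=1$. By Proposition \ref{generic} (2), there are $\sigma_2,\dots,\sigma_t$ killed by $\varepsilon$, and $u_2,\dots,u_t\in\Q_p^\times$, such that $\Phi=\sum_{i=1}^tu_i\Phi_{\sigma_i}$ is surjective. We have $\varepsilon_0(\sigma_i)=0$ for $i\ge2$, so $\Phi(\varepsilon_0)=0$. By Proposition \ref{key}, the element
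$$x_{j,b,g}\colon y\longmapsto\langle b,p^c\alpha_jg(y)\rangle$$
of $C(F)$ has trivial image in $C_\infty$.

If $y$ is killed by all $x_{j,b,g}$, then $p^{c'}g(y)=0$ for all $g$, so $p^{c'}y\in\Sel(F,W)_{\dv}$. By duality, the $x_{j,b,g}$ generate a subgroup containing $p^{c'}C(F)$.
\end{proof}

\subsection{}\label{twist}
We now allow any $T$ and $(\cL_v)$ satisfying (H).

\begin{proof}[Proof of Theorem \ref{main}]
Since $C(\Q)$ is finite, it suffices for (1) to treat one element $x\in C(\Q)$. Let $p^ex=0$. Choose $k\ge2$ such that $\mu_{p^{k+1}}\not\subset Z(\mu_{p^k})$ whenever $Z$ is the center of the endomorphism algebra of an irreducible summand of $V$.

Take $e+1$ distinct primes outside $S$ which split completely in $\Q(\mu_{2p^k},S^{1/p^k})$. Let $F_1\in\cF_S$ be the compositum of the cyclic fields of degree $p^k$ with these conductors. Let $J\simeq(\Z/p)^{e+1}$ be the $p$-torsion subgroup of $\Gal(F_1/\Q)$, and $F_2$ its fixed field. We regard $W_{F_2}$ as the $J$-invariants of $W_{F_1}$, and put
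$$W':=W_{F_1}/W_{F_2}.$$
As local conditions for $W'$ at $S_{F_1}$, we take the images of those for $W_{F_1}$. We obtain maps
$$\pi\colon\Sel(F_1F',W)\longrightarrow\Sel(F',W')\qquad(F'\in\cF_{S_{F_1}})$$
which commute with corestriction.

First, we show that $x\circ\Cor_{F_1/\Q}$ factors through $\pi$. Suppose that $y\in\Sel(F_1,W)$ and $\pi(y)=0$. Then $y$ is the restriction of some $y_2\in H^1(F_2,W)$. The class $y_2$ satisfies the local conditions at $S$. All ramification indices in $F_1/F_2$ divide $p$, so $py_2\in\Sel(F_2,W)$. Hence
$$\Cor_{F_1/\Q}y=p^e\Cor_{F_2/\Q}(py_2)$$
is killed by $x$. Thus $x\circ\Cor_{F_1/\Q}=x'\circ\pi$ for some homomorphism $x'\colon\Sel(\Q,W')\to\Q_p/\Z_p$. The element $\#J-\sum_{\sigma\in J}\sigma$ of the group ring gives a map $W'\to W_{F_1}$ respecting the local conditions, whose composite with the projection is multiplication by $\#J$. So the cokernel of $\pi$ is killed by $\#J$, and $x'$ has finite order.

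Next, we examine the $\Q_p$-representation attached to $W'$. It satisfies (H) by Lemma \ref{induction}. Each of its irreducible summands $V'$ is a summand of $V_1\otimes\Q_p(\chi)$, where $V_1\subseteq V$ is irreducible and $\chi$ is a character of $\Gal(F_1/\Q)$ which is non-trivial on $J$. Such a $\chi$ has order exactly $p^k$. Some inertia element $z$ at a prime outside $S$ has $\chi(z)$ of order $p^k$. It acts trivially on $V_1$ and on $\mu_{p^\infty}$, and hence as $\chi(z)$ on $V'$. The center of $\End_{G_\Q}(V')$ is $Z(\mu_{p^k})$, where $Z$ is the center of $\End_{G_\Q}(V_1)$. By our choice of $k$, the representation $V'$ is special.

By Proposition \ref{exponent} and Corollary \ref{isogeny}, the element $x'$ capitulates in some $F'\in\cF_{S_{F_1}}$. For every $y\in\Sel(F_1F',W)$, we then have
$$x(\Cor_{F_1F'/\Q}y)=x'(\Cor_{F'/\Q}\pi(y))=0.$$
So $x$ capitulates in $F_1F'\in\cF_S$.

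The group $C(\Q)$ capitulates in $F$ if and only if $\Cor_{F/\Q}\Sel(F,W)\subseteq\Sel(\Q,W)_{\dv}$. The opposite inclusion always holds, since $\Cor\circ\res=[F:\Q]$. This proves (1).

By Lemma \ref{induction}, we can apply (1) to $W_F$ for any $F\in\cF_S$. Hence $C_\infty=0$, and (2) follows from Proposition \ref{divisible}.
\end{proof}

\subsection{}
Finally, we deduce the applications.

\begin{proof}[Proof of Corollary \ref{BK}]
We use the subspaces $H^1_f$. They are stable under endomorphisms, and those for $V$ and $V^*$ are exact annihilators of each other (\cite{BK} Proposition 3.8). For an irreducible summand $V'$, \cite{BK} Corollary 3.8.4 gives
$$\delta(V')=\dim D_{\mathrm{dR}}(V')/\mathrm{Fil}^0-\dim H^0(\mathbb{R},V')>0.$$
By local duality and the local Euler characteristic formula, $\delta(V'^*)=-\delta(V')$. So Theorem \ref{main} applies to $T^*$. By Proposition \ref{flach}, the groups $C(F)$ for $T^*$ are the groups $\Sha(F,T)$, and the transition maps are the restriction maps.
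\end{proof}

\begin{proof}[Proof of Corollary \ref{AV}]
Let $B$ be the Weil restriction of $A$ to $\Q$. Let $S$ contain $p$, $\infty$, the bad primes of $B$ and the primes ramified in $K$. Then $K\otimes F=KF$ for $F\in\cF_S$, so Shapiro's lemma allows us to replace $A$ by $B$.

By \cite{Fa}, the representation $V_pB$ is semisimple, and its summands are cut out by idempotents of $\End_\Q(B)\otimes\Q_p$. The complex structure on $H_1(B(\mathbb{C}),\mathbb{R})$ interchanges the two eigenspaces of complex conjugation. So the two eigenspaces in $H_1(B(\mathbb{C}),\Q)$ are isomorphic as $\End_\Q(B)$-modules. Hence
$$\dim H^0(\mathbb{R},V')=\tfrac12\dim V'$$
for every summand $V'$ of $V_pB(j)$ and every $j$. For $j\ge1$, we have $\mathrm{Fil}^0D_{\mathrm{dR}}(V')=0$, and (1) follows from Corollary \ref{BK}. For (2), we take $W=B[p^\infty]$ and $\cL_v=0$ for all $v\in S$. Then $\delta(V')\le-\frac12\dim V'$, and Theorem \ref{main} applies.
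\end{proof}

Theorem \ref{main} allows local conditions which are not divisible. This gives an approximation theorem in which no reciprocity condition remains.

\begin{cor}
Let $V$ be semisimple, and suppose that complex conjugation acts non-trivially on each irreducible summand. Let $n\ge1$, and let $a_v\in H^1(\Q_v,T)$ be given for each $v\in S$. Then there exist $F\in\cF_S$ and $a\in H^1(G_{F,S},T)$ such that
$$a_w\equiv a_v\pmod{p^nH^1(\Q_v,T)}\qquad\text{for all}\ v\in S\ \text{and}\ w|v.$$
\end{cor}

\begin{proof}
We give $W^*$ the local conditions $H^1(\Q_v,W^*)[p^n]$. All local subspaces are zero, and each irreducible summand of $V^*$ has a non-zero vector fixed by complex conjugation. So (H) holds for $V^*$. The homomorphism $y\mapsto\sum_{v\in S}\mathrm{inv}_v(a_v\cup y_v)$ on $\Sel(\Q,W^*)$ is killed by $p^n$, so it capitulates in some $F\in\cF_S$. This says that the family with component $a_v$ at each $w|v$ is orthogonal to $\Sel(F,W^*)$. By Poitou--Tate duality, it comes from $H^1(G_{F,S},T)$ modulo $p^n$.
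\end{proof}

\end{document}
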